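\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\disc}{disc}

\title{Class Field Towers and Higher Convexity on Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bradshaw conjectured that for every $k$-convex function $f$ and every finite $A\subseteq\RR$,
$$|2^kf(A-A)-(2^k-1)f(A-A)|\gg_k|A|^{k+1}.$$
We disprove this for all $k\geq 41$, with $f=\exp$. In fact the exponent can be as small as $O(\log k)$. Bradshaw proved the inequality with $sA-sA$ in place of $A-A$ for $s=\lceil (k+1)/2\rceil$, and we show that this value of $s$ is optimal up to a constant factor. In the positive direction, we raise the known exponent for $A-A$ from $2$ to $5/2$ for every $2$-convex function. The upper bounds use towers of number fields, and the lower bound uses a squeezing argument.
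\end{abstract}

\section{Introduction}

Let $J\subseteq\RR$ be an open interval. A function $f\in C^k(J)$ is {\bf $k$-convex} if each of $f,f',\ldots,f^{(k)}$ is strictly monotone. For a finite $X\subseteq\RR$, let $gX$ be the set of sums of $g$ elements of $X$, and put
$$\Sigma_k(X):=2^kX-(2^k-1)X.$$
Hanson, Roche-Newton, and Rudnev~\cite{HRR} showed that if $f$ is $k$-convex and $A$ has bounded doubling, then $\Sigma_k(f(A))$ has at least $|A|^{k+1}$ elements, up to logarithmic factors. Some hypothesis on $A$ is needed, because $f(A)$ may be an arithmetic progression. For $k=1$, Hanson, Roche-Newton, and Senger~\cite{HRS} found that no hypothesis is needed once $A$ is replaced by its difference set. Bradshaw~\cite[Theorem~1.3]{Bradshaw} extended this to all $k$ by using longer sums inside $f$. His theorem gives
\begin{equation}\label{eq:B}
|\Sigma_k(f(sA-sA))|\gg_k|A|^{k+1}
\end{equation}
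for $s=\lceil (k+1)/2\rceil$. He conjectured~\cite[Conjecture~1.2]{Bradshaw} that \eqref{eq:B} already holds for $s=1$. Our first theorem refutes this conjecture. It also shows that $s$ has to grow linearly with $k$.

\begin{theorem}\label{thm:explicit}
Suppose $k+1\geq 42s$. Then there are arbitrarily large finite sets $A\subseteq\RR$ with
$$|\Sigma_k(\exp(sA-sA))|\leq|A|^{0.98(k+1)}.$$
In particular, Bradshaw's conjecture is false for every $k\geq41$.
\end{theorem}

Number fields of large degree and bounded root discriminant have recently produced counterexamples to several conjectures. The first was OpenAI's counterexample to the Erd\H os unit distance conjecture, explained in~\cite{Remarks} and made explicit by Sawin~\cite{Sawin}. Pohoata~\cite{Pohoata} then treated the Elekes--R\'onyai problem. The work closest to ours is that of Bloom, Sawin, Schildkraut, and Zhelezov~\cite{BSSZ}. They disproved the sum-product conjecture over $\RR$, and found large sets whose $g$-fold sumset and $g$-fold product set both have size at most $|A|^{O(\log g/\log\log g)}$. Their use of units can be adapted to give the exponent $O(k/\log k)$ in Bradshaw's problem, which would already contradict the conjecture for very large $k$. Our second theorem gives a much smaller exponent.

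\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $g,s\geq1$, there are arbitrarily large finite sets $A\subseteq\RR$ for which $E=\exp(sA-sA)$ satisfies
$$|gE-gE|\leq|A|^{Cs\log\left(2+\frac{\log g}{s}\right)}.$$
\end{theorem}

With $s=1$ and $g=2^k$, the exponent is $O(\log k)$, against the conjectured $k+1$.

We also improve the lower bound. For $k\geq2s-1$, Bradshaw's theorem gives $|\Sigma_k(f(sA-sA))|\gg|A|^{2s}$. To our knowledge, no larger exponent was known for general $k$-convex functions, however large $k$ is. For $s=1$, Mansfield~\cite{Mansfield} obtained exponents above $2$ when $f$ is analytic and its discrete derivatives satisfy a linear independence condition. That condition fails for $\exp$. The next theorem needs only convexity.

\begin{theorem}\label{thm:lower}
Suppose $k\geq2s$, the set $A\subseteq\RR$ has $n\geq3$ elements, and $f$ is $k$-convex on an open interval containing $sA-sA$. Then
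$$|\Sigma_k(f(sA-sA))|\geq\tfrac1{12}(n-1)^{2s+1/2}.$$
\end{theorem}

Let $\theta(k,s)$ be the supremum of those $\theta$ for which $|\Sigma_k(f(sA-sA))|\gg_{k,s,\theta}|A|^\theta$ holds for all $k$-convex $f$ and all finite $A$. The three theorems determine $\theta(k,s)$ up to a factor $O(\log(2k/s))$; see Corollary~\ref{cor:theta}.

Here is an outline of the proofs and of the paper. Section~2 collects the algebraic number theory that we use, and Section~3 gives two elementary examples. Theorem~\ref{thm:main} is proved in Section~4, in three steps. We first find totally real fields in which a fixed integer $M$ has exponentially many ideal divisors in terms of the degree. This step follows Hajir, Maire, and Ramakrishna~\cite{HMR} and Sawin~\cite{Sawin}. Next, Minkowski's theorem and the pigeonhole principle turn these ideals into a large set $U$ whose ratios have denominator $M$ and bounded conjugates. Pigeonholing ideals to obtain elements is the mechanism of the unit distance construction~\cite{Remarks}. Finally, we take $A=\log U$ and count algebraic integers in a box.

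Section~5 proves Theorem~\ref{thm:explicit} by making the constants explicit, and then Theorem~\ref{thm:lower}. The latter rests on the squeezing method of Ruzsa, Shakan, Solymosi, and Szemer\'edi~\cite{RSSS}, as developed in~\cite{HRR,Bradshaw}. The extra factor $n^{1/2}$ comes from comparing an array of mixed differences with its transpose. Jing, Roy, and Tran~\cite{JRT} compare a polynomial with its transpose in a related way.

\subsection*{Notation and conventions}
The letters $g,k,s,t$ denote positive integers, $[N]=\{1,\ldots,N\}$, and logarithms are natural. We write $p_1<p_2<\cdots$ for the primes. For a number field $F$, the ring of integers is $\OO_F$, and $\Nm$ is the absolute norm. A totally real field is regarded as a subfield of $\RR$ through one fixed embedding. For $\xi\in F$, we let $\|\xi\|$ be the maximum of $|\sigma\xi|$ over all embeddings $\sigma$.

\section{Preliminaries on number fields}

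For a pro-$2$ group $G$, let $\rho(G)$ and $r(G)$ be its minimal numbers of generators and of relations. The Frattini subgroup of $G$ is the closed subgroup generated by squares and commutators. Below, \emph{unramified} means unramified at all places, including the infinite ones. So an unramified extension of a totally real field is totally real, and it has the same root discriminant. The following results can be found in~\cite{Roquette} and~\cite[Chapters III and X]{NSW}.

\begin{fact}\label{fact:tower}
Let $F_0$ be a real quadratic field in which exactly $\ell$ primes ramify. Let $G$ be the Galois group of its maximal unramified pro-$2$ extension.
\begin{enumerate}[(i)]
\item (Class field theory and genus theory) The Artin map identifies the abelianization of $G$ with the $2$-part of the class group of $F_0$, and $\rho(G)\geq\ell-2$.
\item (Shafarevich) $r(G)\leq\rho(G)+2$.
\item (Golod--Shafarevich) Every nontrivial finite $2$-group $H$ has $r(H)>\rho(H)^2/4$.
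\end{enumerate}
\end{fact}

We also need three standard estimates.

\begin{fact}\label{fact:count}
Let $F$ be totally real of degree $d$.
\begin{enumerate}[(i)]
\item Every nonzero ideal $\fa\subseteq\OO_F$ contains an $\alpha\neq0$ with $\|\alpha\|^d\leq\Nm\fa\cdot|\disc F|^{1/2}$.
\item At most $11^dY^{1.1}$ nonzero ideals of $\OO_F$ have norm at most $Y$.
\item At most $(2X+1)^d$ elements $\xi\in\OO_F$ have $\|\xi\|\leq X$.
\end{enumerate}
\end{fact}

Part (i) is Minkowski's theorem for a closed cube. Part (ii) follows from $\zeta_F(1.1)\leq\zeta(1.1)^d\leq11^d$. For (iii), distinct algebraic integers satisfy $\|\xi-\xi'\|\geq1$, so the open cubes of side $1$ centered at their images in $\RR^d$ are disjoint.

\begin{fact}[\cite{RS}]\label{fact:primes}
For $m\geq6$, we have $p_m<m(\log m+\log\log m)$.
\end{fact}

\section{Standard examples}

The first example below shows that the exponent in \eqref{eq:B} cannot be raised. The second shows that the conjecture is easy to refute if $A-A$ is replaced by $A+A$.

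\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}[\rm (i)]
\item For all $k$ and $s$, we have $\theta(k,s)\leq k+1$.
\item If $A=\{\log1,\ldots,\log n\}$, then $|\Sigma_k(\exp(A+A))|\leq2^{k+1}n^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $A=[n]$ and $f(x)=(x+sn)^{k+1}$ on $(-sn,\infty)$. Then $f(sA-sA)\subseteq[(2sn)^{k+1}]$. For (ii), note that $\exp(A+A)\subseteq[n^2]$. Both claims follow because $|\Sigma_k([N])|\leq2^{k+1}N$.
\end{proof}

For differences, we have to control the ratio set $U/U$ of $U=\exp(A)$, and the choice $U=[n]$ produces too many denominators. If $U$ is the set of divisors of $M=p_1\cdots p_t$, then $U/U\subseteq M^{-1}[M^2]$ and $|U|=2^t$. This gives an exponent of order $\log t$, which is unbounded as $|U|\to\infty$. We will instead fix $M$ and increase its number of divisors by enlarging the field.

\section{Proof of Theorem~\ref{thm:main}}

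For $t\geq4$, set
$$\ell=\lceil\sqrt{8t}\,\rceil+5,\qquad M=p_{\ell+1}\cdots p_{\ell+t},\qquad L=\log2+\tfrac12\log(p_1\cdots p_\ell),$$
and
\begin{equation}\label{eq:eta}
\eta=\tfrac{\log2}{2}\,t-0.55L-\log\big(15(L+2)\big).
\end{equation}
These four quantities depend only on $t$.

\begin{lemma}\label{lem:fields}
There are totally real fields $F$ of arbitrarily large degree $d$ such that $|\disc F|=e^{Ld}$ and $M\OO_F$ is a product of at least $td/2$ distinct prime ideals.
\end{lemma}

\begin{proof}
Let $F_0=\QQ(\sqrt{p_1\cdots p_\ell})$. Its discriminant is $4p_1\cdots p_\ell=e^{2L}$, and the primes that ramify in it are $p_1,\ldots,p_\ell$. Let $G$ be as in Fact~\ref{fact:tower}, and write $\rho=\rho(G)$.

Each prime $p$ dividing $M$ is either split or inert in $F_0$. If $p$ splits, choose a Frobenius element in $G$ for each of the two primes above $p$, and take their squares. If $p$ is inert, take a Frobenius element for $p\OO_{F_0}$. This ideal is principal, so by Fact~\ref{fact:tower}(i) the element lies in the closed commutator subgroup. In total we have taken at most $2t$ elements, all in the Frattini subgroup of $G$.

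Let $H$ be the quotient of $G$ by the closed normal subgroup that these elements generate. Then $\rho(H)=\rho$, and $r(H)\leq\rho+2+2t$ by Fact~\ref{fact:tower}(ii). Since $\rho-2\geq\ell-4\geq\sqrt{8t}+1$ and $t\geq4$, we have $(\rho-2)^2\geq8t+12$. This rearranges to
$$\rho+2+2t\leq\rho^2/4.$$
So $H$ is infinite by Fact~\ref{fact:tower}(iii).

The finite quotients of $H$ therefore give unramified Galois extensions $F/F_0$ of arbitrarily large degree. Each such $F$ is totally real and has $|\disc F|=e^{Ld}$, where $d=[F:\QQ]$. A prime $p$ dividing $M$ is unramified in $F$. By construction, every prime of $F$ above $p$ has residue degree at most $2$ over $\QQ$. Hence there are at least $d/2$ primes above $p$.
\end{proof}

\begin{lemma}\label{lem:U}
Let $F$ be as in Lemma~\ref{lem:fields}. There is a finite set $U$ of positive elements of $F$ such that $|U|\geq e^{\eta d}/(\log M+2)$ and
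$$Mu/u'\in\OO_F\quad\text{and}\quad\|u/u'\|\leq e^2\qquad\text{for all }u,u'\in U.$$
\end{lemma}

\begin{proof}
The ideal $M\OO_F$ has at least $2^{td/2}$ divisors. For each divisor $\fa$, put
$$R_\fa=(\Nm\fa)^{1/d}e^{L/2},$$
and use Fact~\ref{fact:count}(i) to choose a nonzero $\alpha_\fa\in\fa$ with $\|\alpha_\fa\|\leq R_\fa$. After changing its sign if necessary, $\alpha_\fa$ is positive. Write $\alpha_\fa\OO_F=\fa\,\fb_\fa$. For each embedding $\sigma$, set
$$\delta_{\fa,\sigma}=\log\frac{R_\fa}{|\sigma\alpha_\fa|}\geq0.$$
The product of all $|\sigma\alpha_\fa|$ is $\Nm\fa\cdot\Nm\fb_\fa$, so
$$\sum_\sigma\delta_{\fa,\sigma}+\log\Nm\fb_\fa=\frac{Ld}{2}.$$
Both terms on the left are nonnegative, so each is at most $Ld/2$.

Give $\fa$ the label
$$\Big(\fb_\fa,\ \big(\lfloor\delta_{\fa,\sigma}\rfloor\big)_\sigma,\ \lfloor\log R_\fa\rfloor\Big).$$
By Fact~\ref{fact:count}(ii), the first entry takes at most $11^de^{0.55Ld}$ values. The second entry is a vector of $d$ nonnegative integers with sum at most $Ld/2$. The number of such vectors is
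$$\binom{d+\lfloor Ld/2\rfloor}{d}\leq\big(e(1+L/2)\big)^d.$$
The third entry takes at most $\log M+2$ values, because $1\leq\Nm\fa\leq M^d$. As $11e/2<15$, some label is shared by at least $e^{\eta d}/(\log M+2)$ divisors.

Let $U$ consist of the elements $\alpha_\fa$ for these divisors. They are distinct, because $\alpha_\fa$ and the common ideal $\fb_\fa$ determine $\fa$. Suppose $u=\alpha_\fa$ and $u'=\alpha_{\fa'}$ lie in $U$. Then $u/u'$ generates $\fa/\fa'$, and $\fa'$ divides $M\OO_F$, so $Mu/u'\in\OO_F$. Moreover, for every $\sigma$,
$$|\sigma(u/u')|=\frac{R_\fa}{R_{\fa'}}\exp(\delta_{\fa',\sigma}-\delta_{\fa,\sigma})\leq e^2.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:bound}
Suppose $t\geq4$ and $0<\eta'<\eta$. Then there are arbitrarily large finite sets $A\subseteq\RR$ such that for all $g$ and $s$, the set $E=\exp(sA-sA)$ satisfies
$$\frac{\log|gE-gE|}{\log|A|}\leq\frac{\log(5g)+s(\log M+2)}{\eta'}.$$
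\end{proposition}

\begin{proof}
Take $F$ and $U$ as in Lemmas~\ref{lem:fields} and~\ref{lem:U}, and let $A=\log U$. When $d$ is large enough, $\log|A|\geq\eta'd$.

Each element of $E$ is a product of $s$ ratios of elements of $U$. So $M^sE$ consists of algebraic integers $\xi$ with $\|\xi\|\leq(e^2M)^s$. It follows that $M^s(gE-gE)$ consists of algebraic integers $\xi$ with $\|\xi\|\leq2g(e^2M)^s$. Fact~\ref{fact:count}(iii) now gives
$$|gE-gE|\leq\big(4g(e^2M)^s+1\big)^d\leq\big(5g(e^2M)^s\big)^d,$$
and the claim follows on taking logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:primes}, $L=O(\sqrt t\log t)$ and $\log M=O(t\log t)$. Since $(\log2)/2>1/4$, there is an absolute $t_0\geq4$ such that $\eta>t/4$ for all $t\geq t_0$. For such $t$, Proposition~\ref{prop:bound} with $\eta'=t/4$ gives the exponent
$$O\Big(\frac{\log(5g)}{t}+s\log t\Big).$$
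Choose $t=t_0+\lceil(\log g)/s\rceil$. Then the first term is $O(s)$, and the second is $O\big(s\log(2+(\log g)/s)\big)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:explicit}, \ref{thm:lower}, and other results}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take $t=10^4$, so that $\ell=288$. Fact~\ref{fact:primes} gives $p_{288}<2131$ and $p_{10288}<118000$. Hence
$$L<\log2+144\log2131<1105,\qquad\log M+2<10^4\log118000+2<116790.$$
By \eqref{eq:eta},
$$\eta>3465.7-607.8-9.8>2848.$$
Apply Proposition~\ref{prop:bound} with $\eta'=2847$ and $g=2^k$. The set $gE-gE$ contains a translate of $\Sigma_k(E)$. Also $\log(5g)\leq k+1$ and $s\leq(k+1)/42$. Therefore
$$\frac{\log|\Sigma_k(E)|}{\log|A|}\leq\frac{1+116790/42}{2847}\,(k+1)<0.98(k+1).$$
The function $\exp$ is $k$-convex on $\RR$ for every $k$, so the case $s=1$ contradicts the conjecture.
\end{proof}

We turn to Theorem~\ref{thm:lower}. Write $A=\{a_1<\cdots<a_n\}$, and set
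$$m=2s,\qquad N=n-1,\qquad V=f(sA-sA),\qquad I_i=[a_i,a_{i+1}],\qquad\epsilon_j=(-1)^{j-1}.$$
For $1\leq r\leq m$, the derivative $f^{(r)}$ does not change sign, because $f^{(r-1)}$ is monotone. It is also strictly monotone on an open interval. So $f^{(r)}$ has no zero, and $|f^{(r)}|$ is strictly monotone.

Let
$$K_r=\{\epsilon_{r+1}b_{r+1}+\cdots+\epsilon_mb_m:b_{r+1},\ldots,b_m\in A\},$$
with $K_m=\{0\}$. For $\mathbf i=(i_1,\ldots,i_r)\in[N]^r$ and $c\in K_r$, define
$$D_r(\mathbf i;c)=\int_{I_{i_1}\times\cdots\times I_{i_r}}\big|f^{(r)}(\epsilon_1x_1+\cdots+\epsilon_rx_r+c)\big|\,dx>0.$$
Up to sign, this integral is an alternating sum of $2^r$ values of $f$ on $sA-sA$. Hence
\begin{equation}\label{eq:D}
D_r(\mathbf i;c)\in2^{r-1}V-2^{r-1}V.
\end{equation}
Let $c_r$ be the largest element of $K_r$ if $|f^{(r)}|$ is increasing, and the smallest otherwise. Then $D_r(\mathbf i;c)\leq D_r(\mathbf i;c_r)$ for all $\mathbf i$ and all $c\in K_r$.

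\begin{lemma}\label{lem:squeeze}
For each $1\leq r\leq m$, there are pairwise disjoint open intervals $J_{\mathbf i}$, for $\mathbf i\in[N]^r$, such that $J_{\mathbf i}$ has length $D_r(\mathbf i;c_r)$ and left endpoint in $\Sigma_{r-1}(V)$. Here $\Sigma_0(V)=V$.
\end{lemma}

\begin{proof}
For $r=1$, let $J_i$ be the open interval between $f(a_i+c_1)$ and $f(a_{i+1}+c_1)$. These intervals are disjoint because $f$ is strictly monotone.

Suppose the intervals have been constructed for some $r<m$. Fix $\mathbf i\in[N]^r$, let $z$ be the left endpoint of $J_{\mathbf i}$, and put
$$y_j=D_r(\mathbf i;\epsilon_{r+1}a_j+c_{r+1})\qquad(1\leq j\leq n).$$
Since $\epsilon_{r+1}a_j+c_{r+1}\in K_r$, we have $0<y_j\leq D_r(\mathbf i;c_r)$. The sequence $(y_j)$ is strictly monotone, because $|f^{(r)}|$ is. As $f^{(r)}$ and $f^{(r+1)}$ have constant signs,
$$|y_{j+1}-y_j|=D_{r+1}\big((\mathbf i,j);c_{r+1}\big).$$
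For $j\in[N]$, let $J_{(\mathbf i,j)}$ be the open interval between $z+y_j$ and $z+y_{j+1}$. These are disjoint subintervals of $J_{\mathbf i}$ with the required lengths. By \eqref{eq:D}, their endpoints lie in
$$\Sigma_{r-1}(V)+2^{r-1}V-2^{r-1}V=\Sigma_r(V).\qedhere$$
\end{proof}

We write $Q(i,j,\mathbf w)=D_m((i,j,\mathbf w);0)$ for $i,j\in[N]$ and $\mathbf w\in[N]^{m-2}$. The next lemma uses the fact that the first two variables enter with opposite signs.

\begin{lemma}\label{lem:transpose}
For fixed $i$ and $\mathbf w$, the map $j\mapsto\big(Q(i,j,\mathbf w),Q(j,i,\mathbf w)\big)$ is injective on $[N]$.
\end{lemma}

\begin{proof}
Let $\phi=|f^{(m)}|$. Choose $x\in I_i$, $y\in I_j$, and $x_r\in I_{w_{r-2}}$ for $3\leq r\leq m$, uniformly and independently. Put $z=\sum_{r\geq3}\epsilon_rx_r$. The boxes defining $Q(i,j,\mathbf w)$ and $Q(j,i,\mathbf w)$ have the same volume, so
$$\frac{Q(j,i,\mathbf w)}{Q(i,j,\mathbf w)}=\frac{\mathbb E\,\phi(y-x+z)}{\mathbb E\,\phi(x-y+z)}.$$
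As $j$ increases, the interval $I_j$ moves to the right. Since $\phi$ is positive and strictly monotone, one of the two expectations strictly increases and the other strictly decreases. Hence the ratio is strictly monotone in $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T$ be the set of values of $Q$. Lemma~\ref{lem:transpose} gives $|T|^2\geq N$. Put $h=\lfloor\sqrt{N/2}\rfloor\geq1$, and let $T_0$ consist of the $h$ smallest elements of $T$.

Fix $i$ and $\mathbf w$. By Lemma~\ref{lem:transpose}, at most $h^2\leq N/2$ values of $j$ have both $Q(i,j,\mathbf w)$ and $Q(j,i,\mathbf w)$ in $T_0$. So for at least $N^m/2$ tuples $(i,j,\mathbf w)$, one of these two numbers lies outside $T_0$. Exchanging $i$ and $j$ is a bijection on tuples. Therefore at least $N^m/4$ tuples $\mathbf i\in[N]^m$ have $Q(\mathbf i)\notin T_0$.

For such a tuple, the interval $J_{\mathbf i}$ from Lemma~\ref{lem:squeeze} has length $Q(\mathbf i)>\max T_0$. If $z$ is its left endpoint, then it contains the $h$ points $z+q$ with $q\in T_0$. By \eqref{eq:D}, these points lie in $\Sigma_m(V)$. The intervals are disjoint and $\Sigma_m(V)\subseteq\Sigma_k(V)$, so
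$$|\Sigma_k(V)|\geq\frac{hN^m}{4}\geq\frac{\sqrt{N/2}}{8}\,N^m\geq\frac{N^{2s+1/2}}{12}.\qedhere$$
\end{proof}

\begin{corollary}\label{cor:theta}
With $C$ as in Theorem~\ref{thm:main}, for $1\leq s\leq k/2$ we have
$$2s+\tfrac12\leq\theta(k,s)\leq\min\{k+1,\ Cs\log(2k/s)\}.$$
For every $k$, the least $s$ with $\theta(k,s)=k+1$ satisfies
$$\frac{k+1}{42}<s\leq\Big\lceil\frac{k+1}{2}\Big\rceil.$$
\end{corollary}

\begin{proof}
The lower bound on $\theta(k,s)$ is Theorem~\ref{thm:lower}. The upper bound follows from Proposition~\ref{prop:examples}(i) and from Theorem~\ref{thm:main} with $g=2^k$, because $2+(k/s)\log2\leq2k/s$ when $k\geq2s$. The last assertion follows from Theorem~\ref{thm:explicit} and \eqref{eq:B}.
\end{proof}

\begin{remark}
We do not decide the conjecture for $2\leq k\leq40$, where our results give only $5/2\leq\theta(k,1)\leq k+1$. We also do not know whether $\theta(k,1)$ tends to infinity with $k$. Finally, Bradshaw was motivated by the case $f=\log$, which concerns products of differences~\cite{BRZ}. Our construction is specific to the exponential function and says nothing about that case.
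\end{remark}

\begin{thebibliography}{99}

\bibitem{Remarks} N.~Alon, T.~F.~Bloom, W.~T.~Gowers, D.~Litt, W.~Sawin, A.~Shankar, J.~Tsimerman, V.~Wang, and M.~M.~Wood, \emph{Remarks on the disproof of the unit distance conjecture}, preprint, 2026.

\bibitem{BRZ} A.~Balog, O.~Roche-Newton, and D.~Zhelezov, \emph{Expanders with superquadratic growth}, Electron. J. Combin. \textbf{24} (2017), Paper 3.14.

\bibitem{BSSZ} T.~F.~Bloom, W.~Sawin, C.~Schildkraut, and D.~Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{Bradshaw} P.~J.~Bradshaw, \emph{Growth in sumsets of higher convex functions}, Combinatorica \textbf{43} (2023). Statement numbers refer to arXiv:2111.03586.

\bibitem{HMR} F.~Hajir, C.~Maire, and R.~Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'e. \textbf{45} (2021).

\bibitem{HRR} B.~Hanson, O.~Roche-Newton, and M.~Rudnev, \emph{Higher convexity and iterated sum sets}, Combinatorica \textbf{42} (2022).

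\bibitem{HRS} B.~Hanson, O.~Roche-Newton, and S.~Senger, \emph{Convexity, superquadratic growth, and dot products}, J. Lond. Math. Soc. \textbf{107} (2023).

\bibitem{JRT} Y.~Jing, S.~Roy, and C.-M.~Tran, \emph{Semialgebraic methods and generalized sum-product phenomena}, Discrete Anal. 2022:18.

\bibitem{Mansfield} S.~Mansfield, \emph{Additive growth amongst images of linearly independent analytic functions}, arXiv:2503.03690.

\bibitem{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Pohoata} C.~Pohoata, \emph{Split primes and the Elekes--R\'onyai problem}, arXiv:2606.13619.

\bibitem{Roquette} P.~Roquette, \emph{On class field towers}, in: Algebraic Number Theory (J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967.

\bibitem{RS} J.~B.~Rosser and L.~Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

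\bibitem{RSSS} I.~Ruzsa, G.~Shakan, J.~Solymosi, and E.~Szemer\'edi, \emph{On distinct consecutive differences}, in: Combinatorial and Additive Number Theory IV, Springer, 2021.

\bibitem{Sawin} W.~Sawin, \emph{An explicit lower bound for the unit distance problem}, preprint, 2026.

\end{thebibliography}

\end{document}
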